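\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{^{\intercal}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sh}{sh}

\title{Exact detectability criteria for local and global\\ data assimilation along ergodic trajectories}
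\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a filter of Luenberger type can track a dissipative $C^1$ differential equation exponentially fast along the typical trajectories of an ergodic measure. Let $\lambda_H$ be the largest Lyapunov exponent of a tangent vector that is never observed. A locally convergent filter exists if and only if $\lambda_H<0$. With at least two independent sensors, a filter that converges from \emph{every} initial guess exists if and only if, in addition, no other trajectory produces the same observations. Its gain can be taken bounded and periodic in time, and it tolerates small persistent noise. For one sensor this criterion is false. With any number of sensors we give an exact criterion for convergence from almost every initial guess. In all three cases the supremum of the attainable rates is $-\lambda_H$.
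\end{abstract}

\section{Introduction}
Let an unknown state $z$ and the data $y$ be related by
\begin{equation}\label{model}
\dot z=f(\omega_t,z),\qquad z(0)=z_0\in\cD\subset\R^d,\qquad y(t)=H(\omega_t)z(t)+\eta(t).
\end{equation}
Here $\omega_t$ is a known forcing, absent in the autonomous case, $H$ is an $s\times d$ matrix and $\eta$ is noise. The state is estimated by the filter
\begin{equation}\label{filter}
\dot x=f(\omega_t,x)+L(t,\omega_t,x)\bigl(y(t)-H(\omega_t)x\bigr),\qquad x(0)=x_0,
\end{equation}
whose gain $L$ is chosen without knowledge of $z_0$. Frank and Zhuk \cite{FZ} posed \textbf{the following question:} \emph{which $H$ admit a gain such that, for $\eta=0$, the error $\xi=z-x$ satisfies}
\begin{equation}\label{decay}
\|\xi(t)\|\le Ce^{-at}\|\xi(0)\|,\qquad t\ge0,
\end{equation}
\emph{for some $C,a>0$?} Their main result \cite[Theorem 4.2, Corollary 4.4]{FZ} concerns one particular gain and small initial errors. It assumes bounded second derivatives and Lyapunov regularity along the trajectory of the filter itself. Its detectability condition requires at least as many sensors as there are nonnegative Lyapunov exponents.

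We study the question for arbitrary gains and arbitrary initial errors, when the true trajectory is typical for an ergodic measure. Let $\lambda_H$ be the largest Lyapunov exponent of a tangent vector that is never observed. Theorem~\ref{t:main} gives the following necessary and sufficient conditions.
\begin{center}
\begin{tabular}{p{0.25\textwidth}p{0.13\textwidth}p{0.52\textwidth}}
\hline
Initial guesses & Sensors & A suitable gain exists if and only if\\ \hline
all $x_0$ near $z_0$ & any & $\lambda_H<0$\\
those, and almost all other $x_0\in\cD$ & $\rank H\ge1$ & $\lambda_H<0$, and no two typical trajectories have the same output\\
all $x_0\in\cD$ & $\rank H\ge2$ & $\lambda_H<0$, and a typical trajectory shares its output with no other trajectory in $\cD$\\ \hline
\end{tabular}
\end{center}
In each row every rate $a<-\lambda_H$ is attained, and no rate $a>-\lambda_H$ is. The conditions involve only the model, the measure and the sensors. The rank restriction in the last row cannot be removed (Proposition~\ref{p:one}). Some assumption such as ergodicity is also needed: under Lyapunov regularity alone, the linearization does not decide whether a gain exists (Proposition~\ref{p:regular}).

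\paragraph{Motivation and related work}
Lyapunov exponents of the error equation have been used to study synchronization since Pecora and Carroll \cite{PC}. Tranninger et al.\ \cite{T18} observed that the rank condition of \cite{FZ} already fails for the double integrator. The closest successor of \cite{FZ} is \cite{T22}, which removes that condition by using the dichotomy spectrum and a reduced Riccati equation. It proves local convergence under hypotheses that are uniform in time. Uniformly hyperbolic systems are treated in \cite{GH}. We need no uniformity, and the attractor may contain orbits that no filter can track (Section~\ref{s:l63}).

For linear systems with stationary coefficients, Kalman filtering and almost sure stabilizability were studied by Bougerol \cite{B93,B95}. See \cite{Boc} for the role of the unstable subspace and \cite{HM} for nonuniform detectability. Our local criterion is close in spirit to this linear theory and is the elementary part of the paper. The main contribution is the other two rows of the table.

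Global observers have been obtained from additional Lyapunov inequalities \cite{KK}, from convexity in a Riemannian metric \cite{SP}, or by running the observer in a larger space \cite{AP}. The filter \eqref{filter} has no auxiliary variables and is affine in $y$, and our conditions are necessary. Several ingredients are borrowed. Waiting for an ergodic orbit to enter a small target comes from the control of chaos \cite{OGY}; see \cite{SOD} for observers of chaotic systems. The dimension induction behind Proposition~\ref{p:capture} is inspired by engulfing in topology \cite{St}, and the one-sensor counterexample is an argument of Wa\.zewski type \cite{Wa}.

\medskip\noindent\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean and the operator norm, $\D$ for the derivative in the state variable, and $\cH^j$ for $j$-dimensional Hausdorff measure. Along a given trajectory, $H(t)=H(\omega_t)$ and $A(t)=\D f(\omega_t,z(t))$. We take $\eta=0$ except in Corollary~\ref{c:noise}.

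Section~\ref{s:review} collects facts from ergodic theory. Section~\ref{s:linear} treats the linearized problem and Section~\ref{s:main} the nonlinear one. Examples and conclusions follow in Sections~\ref{s:examples} and~\ref{s:concl}. The proofs are in Appendix~\ref{s:proofs}.

\section{Review of ergodic theory and Lyapunov exponents}\label{s:review}

\begin{assumption}\label{a:standing}
The map $\omega\mapsto\omega_t$ is a continuous flow on a compact metric space $\Omega$. The maps $f$ and $\D f$ are continuous on $\Omega\times\R^d$, and $H$ is continuous on $\Omega$. The set $\cD$ is a closed ball, and $f(\omega,\cdot)$ points strictly inward on $\partial\cD$ for every $\omega$.
\end{assumption}

This is assumed throughout, except in Proposition~\ref{p:regular}. It covers autonomous, periodic and almost periodic coefficients, among others. For $\zeta=(\omega,z_0)$ put $\varphi_t\zeta=(\omega_t,z(t))$. Let $\cA$ be the set of $\zeta$ such that $z(t)\in\cD$ for all $t\in\R$. It is a compact invariant subset of $\Omega\times\inte\cD$.

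We fix an ergodic invariant probability measure $\mu$ on $\cA$. A point $\zeta\in\Omega\times\cD$ is \emph{generic} if $T^{-1}\int_0^Tg(\varphi_t\zeta)\,dt\to\int g\,d\mu$ for every continuous $g$. By Birkhoff's theorem $\mu$-almost every point is generic. Generic points need not lie in $\cA$ or be Lyapunov regular. For a physical measure they fill a set of positive volume.

Let $\Phi(t,\zeta)$ solve $\dot\Phi=A(t)\Phi$, $\Phi(0)=I$. By Oseledets' theorem \cite{Ar} there are numbers $\lambda_1>\lambda_2>\cdots$ and, almost everywhere, an invariant measurable splitting $\R^d=\bigoplus_iE_i(\zeta)$ such that, for $v\neq0$,
\begin{equation}\label{oseledets}
v\in E_i(\zeta)\iff t^{-1}\log\|\Phi(t,\zeta)v\|\to\lambda_i\quad\text{as }t\to\pm\infty.
\end{equation}
The multiplicities $m_i=\dim E_i$ are constant, and $t^{-1}\log\|\Phi(t,\zeta)\|\to\lambda_1$ as $t\to+\infty$.

The map $\varphi_T$ is ergodic for all but countably many $T$ \cite{PS}. Call $T>0$ \emph{admissible} if $\varphi_{nT}$ is ergodic for every $n\ge1$. Again only countably many $T$ are excluded.

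\begin{lemma}\label{l:sampling}
If $T$ is admissible and $\zeta$ is generic, then $n^{-1}\sum_{j<n}\delta_{\varphi_{jT}\zeta}\to\mu$ weakly. In particular, for open $G$ the set $\{j:\varphi_{jT}\zeta\in G\}$ has lower density at least $\mu(G)$.
\end{lemma}

We also use the following form of Pliss' lemma \cite{Pl}.

\begin{lemma}\label{l:pliss}
Let $w_j\ge0$ and $\limsup n^{-1}\sum_{j<n}w_j\le\eps<1$. The integers $m$ such that $w_m+\dots+w_{m+l-1}\le l$ for all $l\ge1$ have lower density at least $1-\eps$.
\end{lemma}

\section{Detectability for the linearized system}\label{s:linear}

\subsection{The unobservable exponent}
The observability Gramian and the unobservable subspace are
\[
W(T,\zeta)=\int_0^T\Phi(t,\zeta)\T H(t)\T H(t)\Phi(t,\zeta)\,dt,\qquad N(\zeta)=\bigcap_{T>0}\ker W(T,\zeta).
\]
Thus $v\in N(\zeta)$ exactly when $H(t)\Phi(t,\zeta)v=0$ for all $t\ge0$.

\begin{lemma}\label{l:split}
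Almost everywhere, $N=\bigoplus_i(N\cap E_i)$, the summands have constant dimensions, and
\[
\lim_{t\to+\infty}t^{-1}\log\bigl\|\Phi(t,\zeta)|_{N(\zeta)}\bigr\|=\lambda_H:=\max\{\lambda_i:N\cap E_i\ne\{0\}\},
\]
where $\lambda_H=-\infty$ if $N=\{0\}$.
\end{lemma}

\begin{definition}
The system is \emph{detectable} with respect to $\mu$ if $\lambda_H<0$.
\end{definition}

This is the analogue of the Hautus test. It asks that every Lyapunov vector with a nonnegative exponent be seen at some time, however weakly. The number of sensors it requires is governed by the largest multiplicity, whereas \cite{FZ} requires the sum of the multiplicities.

\begin{corollary}\label{c:sensors}
If $s\ge m_i$ for every $i$ with $\lambda_i\ge0$, then Lebesgue-almost every constant $H\in\R^{s\times d}$ makes the system detectable.
\end{corollary}

So one sensor suffices when the nonnegative exponents are simple. The bound is exact at an equilibrium with symmetric Jacobian, since there $E_i\cap\ker H\subset N$.

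\subsection{A stabilizing gain}
A \emph{gain} is a continuous function $L(t,\omega,x)\in\R^{d\times s}$ that is locally Lipschitz in $x$. A \emph{block} on $[t_1,t_0]$ is such a function with continuous $x$-derivative and compact support in $(t_1,t_0)\times\Omega\times\inte\cD$. Blocks can be shifted in time and concatenated, and the gains of Theorem~\ref{t:main} are built in this way. For a block $B$ on $[0,T]$, let $\Psi_B(\zeta)$ be the transition matrix over $[0,T]$ of
\[
\dot v=\bigl(A(t)-B(t,\varphi_t\zeta)H(t)\bigr)v .
\]

\begin{proposition}\label{p:gain}
If $0<b<-\lambda_H$, there are an admissible $T$ and a block $B$ on $[0,T]$ such that
\begin{equation}\label{contract}
\int\log\|\Psi_B\|\,d\mu<-bT.
\end{equation}
\end{proposition}

The block is a smoothed version of the Kalman gain $p\,\Phi(I+pW)^{-1}\Phi\T H\T$, with $T$ and the initial covariance $pI$ large.

\section{Exponentially convergent filters for nonlinear ODEs}\label{s:main}

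\begin{definition}
Given a gain and $a>0$, the \emph{basin} $\cB_a(\zeta)$ consists of the points of $\cD$ that have a neighbourhood $O$ in $\cD$ such that \eqref{decay} holds for all $x_0\in O$ with one constant $C$. The filter converges along $\zeta$ at rate $a$
\begin{itemize}[nosep]
\item \emph{locally} if $z_0\in\cB_a(\zeta)$;
\item \emph{almost globally} if moreover $\cD\setminus\cB_a(\zeta)$ has Lebesgue measure zero;
\item \emph{globally} if $\cB_a(\zeta)=\cD$.
\end{itemize}
\end{definition}

By compactness, global convergence means that \eqref{decay} holds for all $x_0\in\cD$ with one constant $C(\zeta)$.

\begin{definition}
A \emph{twin} of $\zeta\in\cA$ on an interval $J$ is a solution $u:J\to\cD$ of $\dot u=f(\omega_t,u)$ with $H(t)u(t)=H(t)z(t)$ on $J$. The system is \emph{identifiable} if, for almost every $\zeta$, the only twin on $\R$ is $z$. It is \emph{weakly identifiable} if there is a Borel set $\Gamma\subset\cA$ of full measure such that, for $\zeta\in\Gamma$, the only twin $u$ on $\R$ with $(\omega,u(0))\in\Gamma$ is $z$.
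\end{definition}

Note that a twin solves the filter equation for every gain.

\begin{theorem}\label{t:main}
Call a mode of convergence \emph{achievable} if, for some gain and some $a>0$, it holds along $\mu$-almost every $\zeta$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Local convergence is achievable if and only if the system is detectable.
\item Suppose $H\ne0$ on a set of positive measure. Almost global convergence is achievable if and only if the system is detectable and weakly identifiable.
\item Suppose $\rank H\ge2$ on a set of positive measure. Global convergence is achievable if and only if the system is detectable and identifiable.
\end{enumerate}
When the respective conditions hold, every rate $a\in(0,-\lambda_H)$ is attained by a bounded gain that vanishes outside $\cD$, and no gain attains a rate $a>-\lambda_H$. In \textup{(a)} and \textup{(c)} the gain can be chosen periodic in its first argument, and such that convergence holds along every generic point.
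\end{theorem}

\begin{remark}
The proof that $a\le-\lambda_H$ also applies to bounded gains computed from auxiliary equations, such as that of \cite{FZ}. Hence part (a) applies whenever their filter converges locally along almost every trajectory. If all solutions of the model enter $\cD$, the filter of part (c) converges from every $x_0\in\R^d$.
\end{remark}

The main step towards (c) concerns a single trajectory.

\begin{proposition}\label{p:capture}
Let $\zeta\in\cA$. Suppose that for every $t_0\le0$ the only twin of $\zeta$ on $(-\infty,t_0]$ is $z$, and that $\rank H(t)\ge2$ for a sequence of times $t\to-\infty$. Then for every $r>0$ there is a block on some interval $[t_1,0]$ such that every solution of the filter with $x(t_1)\in\cD$ satisfies $\|x(0)-z(0)\|<r$.
\end{proposition}

The difficulty is that no gain acts on the moving affine subspace $\{x:H(t)x=y(t)\}$. The proof works backwards in time from the set that the filter must avoid. Each step intersects that set with the subspace, which lowers its dimension by two, and then takes a cone, which raises it by one.

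The resulting block still works when the truth is near $\zeta$. We insert it periodically between long runs of the block from Proposition~\ref{p:gain}. It hardly disturbs a filter that has already converged, and by ergodicity it eventually captures one that has not. This also gives robustness.

\begin{corollary}\label{c:noise}
Take the periodic gain of Theorem~\ref{t:main}\textup{(c)}. For every $\eps>0$ there is $\delta>0$ such that, for every generic $\zeta$, every $x_0\in\cD$ and every locally integrable $\eta$,
\[
\limsup_{T\to\infty}\frac1T\int_0^T\|\eta\|\,dt\le\delta\quad\Longrightarrow\quad\limsup_{T\to\infty}\frac1T\int_0^T\|\xi\|^2\,dt\le\eps .
\]
\end{corollary}

\section{Examples}\label{s:examples}

\subsection{Lorenz '96 with three sensors}
Consider $\dot z_i=(z_{i+1}-z_{i-2})z_{i-1}-z_i+\mathcal F$ on a periodic lattice of $d\ge4$ sites. Any ball about $0$ of radius greater than $|\mathcal F|\sqrt d$ serves as $\cD$. Observe $y=(z_1,z_2,z_3)$, a choice also studied in \cite{Pa}. Let $\mu$ be any ergodic measure not carried by a coordinate hyperplane.

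By ergodicity and analyticity, each coordinate of a typical trajectory has only isolated zeros. If a twin $u$ agrees with $z$ in the coordinates $i-2,i-1,i$, then the $i$th equation gives $(u_{i+1}-z_{i+1})z_{i-1}=0$. By induction $u=z$. The same induction in the variational equation gives $N=\{0\}$. Hence \emph{three sensors permit global convergence at any prescribed rate, for every $d$ and $\mathcal F$.} For comparison, \cite{FZ} uses seven sensors for local convergence at $d=18$, and \cite{Law} obtains convergence with a constant gain by observing two thirds of the sites.

\subsection{Lorenz '63 observed through $z_3$}\label{s:l63}
Let $\dot z_1=\sigma(z_2-z_1)$, $\dot z_2=(\rho-z_3)z_1-z_2$, $\dot z_3=z_1z_2-\beta z_3$ with $(\sigma,\rho,\beta)=(10,28,8/3)$, and let $y=z_3$. Take for $\cD$ a large ball about $(0,0,\sigma+\rho)$. The unstable eigenvector at the origin is unobservable, so no filter converges locally along this equilibrium, which lies in the Lorenz attractor.

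Nevertheless $N=\{0\}$ at every other point of $\cA$. Along such a trajectory $(z_1,z_2)\ne0$. A nonzero unobservable tangent solution has $v_3=0$ and $z_2v_1+z_1v_2=0$, so $v=c(t)(z_1,-z_2,0)$ with $c\ne0$. The first two variational equations give
\[
\dot cz_1=-2c\sigma z_2,\qquad \dot cz_2=-2c(\rho-z_3)z_1 ,
\]
and hence $\sigma z_2^2=(\rho-z_3)z_1^2$. Then $z_1\ne0$, and $w=z_2/z_1$ is bounded and solves $\dot w=(\sigma-1)w$. This forces $z_2\equiv0$ and $z_3\equiv\rho$, contrary to the third equation.

So for every ergodic $\mu\ne\delta_0$, local convergence is achievable at any rate. If $\mu$ is also invariant under $z\mapsto(-z_1,-z_2,z_3)$, weak identifiability fails and almost global convergence is impossible.

\subsection{Sharpness of the hypotheses}

\begin{proposition}\label{p:one}
The system
\[
\dot z_1=-z_1-z_1^3+z_2^2(1-z_2),\qquad \dot z_2=-z_2(2z_2-1)(z_2-2),\qquad y=z_1,
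\]
with $\cD$ a large disc about $0$ and $\mu=\delta_0$, is detectable and identifiable. No gain makes the filter converge globally.
\end{proposition}

\begin{proposition}\label{p:regular}
For $\sigma\in\{0,1\}$ consider the trajectory $z\equiv0$ of
\[
\dot z=(-z_1,\ 2\sigma z_1^2,\ 3\sigma e^{-t}z_1^2),\qquad H(t)=(0,\ 1-e^{-3t},\ e^{-2t}-1),\qquad t\ge0.
\]
Both systems have the constant, hence regular, linearization $A=\operatorname{diag}(-1,0,0)$. For $\sigma=0$ some (unbounded) gain yields \eqref{decay}. For $\sigma=1$ no gain does, even locally.
\end{proposition}

\section{Concluding remarks}\label{s:concl}
Along ergodic trajectories, and with at least two sensors, global exponential state estimation has exactly two obstructions: an unobserved Lyapunov vector with nonnegative exponent, and a second trajectory with the same output. Passing from local to global convergence costs nothing in the rate.

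The global gains are obtained by compactness and general position. We have no useful bound on the waiting time contained in $C(\zeta)$, and we do not retain the low computational cost of \cite{FZ,T22}. We leave open the critical rate $a=-\lambda_H$, and an exact criterion for convergence from every initial guess with one sensor.

\appendix
\section{Proofs}\label{s:proofs}

When the gain is built from blocks, a filter solution that starts in $\cD$ lies in $\inte\cD$ at all later times. In the constructions we may therefore multiply $f$ by a cutoff equal to $1$ near $\cD$. Then $\D f$ is bounded and all solutions exist for all time.

For a block $B$ on $[0,T]$, let $F_B(\zeta,x_0)$ be the filter state at time $T$. The \emph{filter map} $F_B(\zeta,\cdot)$ is a $C^1$ diffeomorphism of $\R^d$, and $F_B$, $\D F_B$ are jointly continuous. Moreover $F_B(\zeta,z_0)=z(T)$ and $\D F_B(\zeta,z_0)=\Psi_B(\zeta)$. For a bounded gain, Gr\"onwall's inequality gives
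\begin{equation}\label{growth}
\|\xi(t)\|\le e^{M(t-t')}\|\xi(t')\|,\qquad t\ge t',
\end{equation}
where $M>0$ depends only on $f$, $H$ and $\sup\|L\|$. Hence it suffices to verify \eqref{decay} at all large multiples of a fixed time.

\subsection{The results of Sections \ref{s:review} and \ref{s:linear}}

\begin{proof}[Proof of Lemma~\ref{l:sampling}]
Any weak limit point $\nu$ is $\varphi_T$-invariant, and $T^{-1}\int_0^T(\varphi_t)_*\nu\,dt=\mu$ by genericity. For $0<\delta<T$, the $\varphi_T$-invariant probability measure $\delta^{-1}\int_0^\delta(\varphi_t)_*\nu\,dt$ is at most $(T/\delta)\mu$. By ergodicity it equals $\mu$. Letting $\delta\to0$ gives $\nu=\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:pliss}]
Put $S_n=\sum_{j<n}(w_j-1)$ and $S_m^*=\sup_{n\ge m}S_n$, so that $S_m^*\le-(1-\eps)m+o(m)$. If $m$ has the stated property, then $S_m^*=S_m\le S_{m+1}+1\le S^*_{m+1}+1$. Otherwise $S_m^*=S^*_{m+1}$. So at least $S_0^*-S_n^*$ of the integers $m<n$ have the property.
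\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:split}]
The subspace $N$ is measurable, and $\Phi(t,\zeta)N(\zeta)\subset N(\varphi_t\zeta)$ for $t\ge0$. Thus $\dim N$ is nondecreasing along orbits. Since $\mu$ is invariant, it is constant along almost every orbit, and there the inclusion is an equality. Apply Oseledets' theorem to the restriction of $\Phi$ to $N$. By \eqref{oseledets} its Oseledets spaces are the nonzero spaces $N\cap E_i$. All the claims follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sensors}]
For fixed $\zeta$ and $\lambda_i\ge0$, almost every $H$ is injective on $E_i(\zeta)$. By Fubini's theorem, almost every $H$ has this property for almost every $\zeta$. Since $N\subset\ker H$, we get $N\cap E_i=\{0\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gain}]
Let $\Pi_T(\zeta)$ be the orthogonal projection onto $\ker W(T,\zeta)$. For each $\zeta$ this kernel equals $N(\zeta)$ when $T$ is large. The functions $T^{-1}\log\|\Phi(T)\Pi_T\|$ are therefore uniformly bounded above and tend to $\lambda_H$ almost everywhere. By Fatou's lemma, $\int\log\|\Phi(T)\Pi_T\|\,d\mu<-bT$ for some admissible $T$.

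Put $Y(t)=\Phi(t)(I+pW(t))^{-1}$. Then $\|Y(T)\|\le\|\Phi(T)\|$, and $Y(T)\to\Phi(T)\Pi_T$ as $p\to\infty$. By Fatou's lemma again, $\int\log\|Y(T)\|\,d\mu<-bT$ for some $p>0$. Differentiation gives
\[
\dot Y=(A-KH)Y,\qquad Y(0)=I,\qquad K(t,\zeta)=p\,\Phi(I+pW)^{-1}\Phi\T H\T .
\]
The function $L(t,\zeta)=K(t,\varphi_{-t}\zeta)$ is continuous. Cut it off near $t=0,T$ and outside a neighbourhood of $\cA$, and mollify it in $x$. This produces uniformly bounded blocks that converge to $L$ pointwise on $(0,T)\times\cA$. Their transition matrices converge to $Y(T)$ on $\cA$ and are uniformly bounded, as are their inverses. By dominated convergence one of these blocks satisfies \eqref{contract}.
\end{proof}

\subsection{Proof of Proposition \ref{p:capture}}

In this subsection $\zeta\in\cA$ is fixed, and all filter maps are driven by $y(t)=H(t)z(t)$. Put $\Sigma(t)=\{x:H(t)x=y(t)\}$. The first lemma holds for every $\zeta\in\cA$.

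\begin{lemma}\label{l:pulse}
Let $F$ be the filter map of a block on $[t_1,t_0]$. For $\kappa>0$ put
\[
S_\kappa(x)=z(t_0)+\frac{x-z(t_0)}{\sqrt{1+2\kappa\|y(t_0)-H(t_0)x\|^2}} .
\]
Then $S_\kappa\circ F$ is a uniform limit on $\cD$ of filter maps of blocks on $[t_1,t_0]$.
\end{lemma}

\begin{proof}
Translate coordinates so that $z(t_0)=0$, and write $H_0=H(t_0)$. Then $S_\kappa$ is the time-$\kappa$ map of $\dot x=-\|H_0x\|^2x$. Choose a smooth $\chi$, compactly supported in $\inte\cD$, that equals $1$ on the convex hull of $F(\cD)\cup\{0\}$. Choose a smooth $\gamma_\delta\ge0$ with integral $1$ and support in $(t_0-\delta,t_0)$. Add to the given block the term $\kappa\gamma_\delta(t)\chi(x)\,x\,(H_0x)\T$.

For small $\delta$ the given block vanishes on $[t_0-\delta,t_0]$, and there $y(t)-H(t)x=-H_0x+o(1)$ as $\delta\to0$. On that interval the new filter satisfies
\[
\dot x=-\kappa\gamma_\delta(t)\chi(x)\|H_0x\|^2x+r(t),\qquad\int\|r\|\,dt=o(1),\qquad x(t_0-\delta)=F(x(t_1))+O(\delta),
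\]
uniformly for $x(t_1)\in\cD$. The Lipschitz constant of the first term has an integral independent of $\delta$. Gr\"onwall's inequality gives $x(t_0)=S_\kappa(F(x(t_1)))+o(1)$.
\end{proof}

Call a compact set $R\subset\cD\setminus\{z(t_0)\}$ \emph{avoidable at $t_0$} if some block on some interval $[t_1,t_0]$ has a filter map with $F(\cD)\cap R=\emptyset$. Define its \emph{shadow} by
\[
\sh_{t_0}(R)=\cD\cap\{z(t_0)+\theta(x-z(t_0)):\ x\in R\cap\Sigma(t_0),\ \theta\ge1\}.
\]
Only a bounded range of $\theta$ contributes. So the shadow is again a compact subset of $\cD\setminus\{z(t_0)\}$.

\begin{lemma}\label{l:shadow}
If $\sh_{t_0}(R)$ is avoidable at $t_0$, then so is $R$.
\end{lemma}

\begin{proof}
Again let $z(t_0)=0$, and let $F(\cD)$ miss the shadow. By Lemma~\ref{l:pulse} and compactness, it suffices to show that $S_\kappa(F(\cD))$ misses $R$ for some $\kappa$. Otherwise there are $\kappa_n\to\infty$ and $x_n\in F(\cD)$ with $S_{\kappa_n}(x_n)=\theta_nx_n\in R$, where $0<\theta_n\le1$. Pass to a subsequence along which $x_n\to x\in F(\cD)$ and $\theta_n\to\theta$. Since $\|H(t_0)\theta_nx_n\|^2\le1/(2\kappa_n)$, we have $\theta x\in R\cap\Sigma(t_0)$. Also $\theta>0$, because $0\notin R$. So $x$ lies in the shadow, a contradiction.
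\end{proof}

\begin{lemma}\label{l:position}
Assume the hypotheses of Proposition~\ref{p:capture}. Let $t_0\le0$ and $j\ge2$, and let $R\subset\cD\setminus\{z(t_0)\}$ be compact with $\cH^j(R)=0$. Then there is a block on some $[t_1,t_0]$ whose filter map satisfies
\[
\cH^{j-2}\bigl(F^{-1}(R)\cap\cD\cap\Sigma(t_1)\bigr)=0 .
\]
For $j=2$ this means that the set is empty.
\end{lemma}

\begin{proof}
\emph{A family of blocks.} For $q\in R$ let $u_q$ be the solution of the model with $u_q(t_0)=q$. Let $\Phi_q$ be the fundamental matrix along $u_q$ with $\Phi_q(t_0)=I$, and put $e_q=y-Hu_q$. To a block $B$ supported before $t_0$ and independent of $\omega$, associate the continuous map
\[
J_B(q)=\int\Phi_q(t)^{-1}B(t,u_q(t))\,e_q(t)\,dt\in\R^d .
\]
Let $R_0$ be the compact set of $q\in R$ with $u_q(t)\in\cD$ for all $t\le t_0$. For $q\in R_0$ the solution $u_q$ stays in $\inte\cD$ and is not a twin, so $e_q\ne0$ at some time before $t_0$. Take a bump function $\gamma\ge0$ near that time, and a cutoff $\chi$ equal to $1$ on the corresponding piece of $u_q$. For $v\in\R^d$, the block $B=\gamma(t)\chi(x)\Phi_q(t)v\,e_q(t)\T$ makes $J_B(q)$ a positive multiple of $v$. By compactness there are blocks $B_1,\dots,B_n$ such that $J_{B_1}(q),\dots,J_{B_n}(q)$ span $\R^d$ for every $q$ in a compact neighbourhood $R_1$ of $R_0$ in $R$.

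For $q$ in the closure of $R\setminus R_1$, the solution $u_q$ leaves $\cD$ in backward time and stays outside. By compactness, all these solutions are outside $\cD$ at every sufficiently early time. Choose such a time $t_1$, earlier than the supports of the $B_i$ and with $\rank H(t_1)\ge2$. Let $F_\theta$ be the filter map of $\sum_i\theta_iB_i$ on $[t_1,t_0]$. For $\theta$ in a small ball $\Theta\subset\R^n$ about $0$, the set $F_\theta^{-1}(R\setminus R_1)$ misses $\cD$. If $R_0$ is empty, take $R_1$ empty, and we are done.

\emph{A measure estimate.} Let $g(q,\theta)\in\R^2$ consist of two components of $y(t_1)-H(t_1)F_\theta^{-1}(q)$ that belong to independent rows of $H(t_1)$. The map $g$ is $C^1$. Variation of constants gives
\[
\partial_{\theta_i}F_\theta^{-1}(q)\big|_{\theta=0}=-\Phi_q(t_1)J_{B_i}(q).
\]
Hence $\partial_\theta g(q,0)$ is onto for $q\in R_1$, and its two singular values are at least some $2c>0$. Shrink $\Theta$ so that $\|\partial_\theta g(q,\theta)-\partial_\theta g(q,0)\|\le c$ on $R_1\times\Theta$. Then $\|g(q,\theta)-g(q,\theta')\|\ge c\|\theta-\theta'\|$ whenever $\theta,\theta'\in\Theta$ and $\theta-\theta'\perp\ker\partial_\theta g(q,0)$. Integrating over the two-dimensional planes orthogonal to this kernel gives
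\begin{equation}\label{small}
\operatorname{Leb}\{\theta\in\Theta:\|g(q,\theta)\|\le\eps\}\le C_1\eps^2\qquad(q\in R_1,\ \eps>0).
\end{equation}

\emph{Choice of $\theta$.} For each $l\ge1$, cover $R_1$ by balls with centres $q_{li}\in R_1$ and radii $r_{li}>0$ such that $\sum_ir_{li}^j\le2^{-l}$. Let $\sigma_l(\theta)$ be the sum of $r_{li}^{j-2}$ over the $i$ with $\|g(q_{li},\theta)\|\le C_2r_{li}$, where $C_2>0$ is a Lipschitz constant of $g$ on $R_1\times\Theta$. These balls cover the zeros of $g(\cdot,\theta)$ in $R_1$. By \eqref{small}, $\sum_l\int_\Theta\sigma_l\,d\theta<\infty$. So $\sigma_l(\theta)\to0$ for some $\theta$, and for this $\theta$ the zero set is $\cH^{j-2}$-null. Its image under the locally Lipschitz map $F_\theta^{-1}$ contains $F_\theta^{-1}(R)\cap\cD\cap\Sigma(t_1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:capture}]
We show by induction on $j\ge2$ that, for every $t_0\le0$, every compact $R\subset\cD\setminus\{z(t_0)\}$ with $\cH^j(R)=0$ is avoidable at $t_0$.

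Take $t_1$ and $F$ from Lemma~\ref{l:position}, and put $R'=F^{-1}(R)\cap\cD$. This compact set misses $z(t_1)$, since $F(z(t_1))=z(t_0)$. If $j=2$, its shadow at $t_1$ is empty and hence avoidable. If $j>2$, the shadow lies in a Lipschitz image of the product of an $\cH^{j-2}$-null set and a bounded interval. It is therefore $\cH^{j-1}$-null, and avoidable by induction. In both cases Lemma~\ref{l:shadow} gives a block ending at $t_1$ whose filter map $F'$ sends $\cD$ into $\cD\setminus R'$. The concatenation of the two blocks has filter map $F\circ F'$, and $F(F'(\cD))$ misses $R$. This completes the induction.

Now take $j=d+1$, $t_0=0$ and $R=\{x\in\cD:\|x-z(0)\|\ge r\}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\begin{proof}[Necessity]
\emph{Detectability and the rate.} Suppose the filter converges locally at rate $a$ along $\zeta\in\cA$. Let $v\in N(\zeta)$ and $\xi(0)=\eps v$. Then $\xi=O(\eps)$ by \eqref{decay}. Since $H\Phi v=0$, the function $w=\xi-\eps\Phi v$ satisfies
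\[
\dot w=(A-LH)w+o(\eps),\qquad w(0)=0,
\]
on each bounded time interval. Here $L$ is evaluated along the filter and is bounded uniformly in small $\eps$. Hence $w=o(\eps)$, and \eqref{decay} gives $\|\Phi(t,\zeta)v\|\le Ce^{-at}\|v\|$. If this holds for almost every $\zeta$, then $\lambda_H\le-a$.

\emph{Weak identifiability.} Suppose the convergence is almost global. By Fubini's theorem there is one $x_0$ such that $\xi(n)\to0$ for almost every $\zeta$. Let $X_n(\zeta)$ be the filter state at time $n$ for this $x_0$. By invariance of $\mu$, the functions $X_n(\varphi_{-n}\zeta)$ converge to $z_0$ in measure. A subsequence converges on a Borel set $\Gamma$ of full measure. But $X_n(\varphi_{-n}\zeta)$ depends only on $\omega$ and on $y|_{[-n,0]}$. So on $\Gamma$ the forcing and the output determine $z_0$.

\emph{Identifiability.} Suppose the convergence is global. Let $\Delta(\zeta)$ be the maximum of $\|u(0)-z_0\|$ over the twins $u$ of $\zeta$ on $\R$. This function is bounded and upper semicontinuous on $\cA$. Twins solve the filter equation, so $\Delta(\varphi_t\zeta)\le C(\zeta)e^{-at}\diam\cD$ almost everywhere. Hence $\int\Delta\,d\mu=\int\Delta\circ\varphi_t\,d\mu\to0$, and $\Delta=0$ almost everywhere.
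\end{proof}

For sufficiency fix $0<a<a'<b<-\lambda_H$, and let $T$ and $B_0$ be given by Proposition~\ref{p:gain}.

\begin{proof}[Sufficiency in \textup{(a)}]
Let $B$ be any block on $[0,T]$ satisfying \eqref{contract}, and repeat it periodically. Choose $\eps>0$ such that $\psi=\|\Psi_B\|+\eps$ has $\int\log\psi\,d\mu<-bT$. By uniform continuity of $\D F_B$ on compact sets, there is $r>0$ such that
\[
\|F_B(\zeta,x)-z(T)\|\le\psi(\zeta)\|x-z_0\|\qquad(\zeta\in\Omega\times\cD,\ \|x-z_0\|\le r).
\]
For generic $\zeta$, Lemma~\ref{l:sampling} gives $C\ge1$ with $\prod_{j<n}\psi(\varphi_{jT}\zeta)\le Ce^{-bnT}$ for all $n$. If $\|\xi(0)\|\le r/C$, induction gives $\|\xi(nT)\|\le Ce^{-bnT}\|\xi(0)\|$. So the filter converges locally along $\zeta$, even at rate $b$.
\end{proof}

For such a block $B$, let $P_k(B)$ be the set of $\zeta\in\cA$ for which the periodic filter satisfies
\begin{equation}\label{pesin}
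\|\xi(0)\|<1/k\quad\Longrightarrow\quad\|\xi(t)\|\le ke^{-bt}\|\xi(0)\|\quad\text{for all }t\ge0.
\end{equation}
These sets are closed and increase with $k$. We have just shown that $\mu(P_k(B))\to1$.

Let $B'$ be any block of length $n_0T$, where $n_0=0$ is allowed. For $n>n_0$ put $\tau=nT$, and let $B^{(n)}$ consist of $B'$ followed by $n-n_0$ copies of $B$. Write $F^{(n)}$ for its filter map, and set
\[
\rho_n(\zeta)=\sup_{0<\|x-z_0\|\le1/n}\frac{\|F^{(n)}(\zeta,x)-z(\tau)\|}{\|x-z_0\|}.
\]
Writing the difference in the numerator as an integral of $\D F^{(n)}$ along a segment shows that $\rho_n$ is continuous. It is also positive. Call an integer $m\ge0$ \emph{safe} for $\zeta$ if
\[
\prod_{j=m}^{m+l-1}\rho_n(\varphi_{j\tau}\zeta)\le e^{-a'l\tau}\qquad\text{for all }l\ge1.
\]

\begin{lemma}\label{l:safe}
There are $\eps_n\to0$ such that, for every generic $\zeta$, the safe integers have lower density at least $1-\eps_n$.
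\end{lemma}

\begin{proof}
By \eqref{growth}, $\rho_n\le e^{M\tau}$ with $M$ independent of $n$. Put $c=(b-a')/2$, and let $G_n$ be the open set $\{\rho_n<e^{-(a'+c)\tau}\}$. If $\varphi_{n_0T}\zeta\in P_k(B)$ and $n>ke^{Mn_0T}$, then $\rho_n(\zeta)\le ke^{(M+b)n_0T}e^{-b\tau}$. Hence $\mu(G_n)\to1$.

Let $w_j=0$ if $\varphi_{j\tau}\zeta\in G_n$, and $w_j=(M+a'+c)/c$ otherwise. Then
\[
\log\rho_n(\varphi_{j\tau}\zeta)\le-a'\tau+c\tau(w_j-1).
\]
Lemmas~\ref{l:sampling} and~\ref{l:pliss} give the claim with $\eps_n=(1-\mu(G_n))(M+a'+c)/c$.
\end{proof}

\begin{proof}[Sufficiency in \textup{(c)}]
Fix $k$ such that $P=P_k(B_0)$ has positive measure.

\emph{Step 1: almost every $\zeta$ satisfies the hypotheses of Proposition~\ref{p:capture}.} The rank condition follows from ergodicity. The points of $\cA$ that have a twin on $[-S,S]$ with $\|u(0)-z_0\|\ge1/k$ form a closed set. By compactness and identifiability, these sets decrease to a null set as $S\to\infty$. So for some $S$, the part $P'$ of $P$ outside this set has positive measure.

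For almost every $\zeta$ there are times $t_j\to-\infty$ with $\varphi_{t_j}\zeta\in P'$. If $u$ is a twin of $\zeta$ on $(-\infty,t_0]$, then $\|u(t_j)-z(t_j)\|<1/k$ for large $j$. Since $u$ solves the filter equation for the periodic gain started at $t_j$, \eqref{pesin} gives $\|u(t_0)-z(t_0)\|\le e^{-b(t_0-t_j)}\to0$. Thus $u=z$.

\emph{Step 2: the gain.} Choose such a point $\zeta_*$ in the support of $\mu|_P$, and apply Proposition~\ref{p:capture} with $r=1/k$. Extend the resulting block to the left by zero until its length is a multiple $n_0T$, and shift it to a block $B'$ on $[0,n_0T]$. The set
\[
U=\Bigl\{\zeta:\max_{x\in\cD}\|F_{B'}(\zeta,x)-z(n_0T)\|<1/k\Bigr\}
\]
is open and contains $\varphi_{-n_0T}\zeta_*$. Hence $V=U\cap\varphi_{-n_0T}P$ has positive measure.

Form $B^{(n)}$ from $B'$ and $B=B_0$. By \eqref{pesin}, the open set
\[
V_n=\Bigl\{\zeta:\max_{x\in\cD}\|F^{(n)}(\zeta,x)-z(\tau)\|<1/n\Bigr\}
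\]
contains $V$ as soon as $e^{-b(n-n_0)T}<1/n$. Fix such an $n$ with $\eps_n<\mu(V)$, and let $L$ be the periodic repetition of $B^{(n)}$.

\emph{Step 3: convergence.} Let $\zeta$ be generic. The integers $m\ge1$ with $\varphi_{(m-1)\tau}\zeta\in V_n$ have lower density at least $\mu(V)>\eps_n$. So one of them is safe. For this $m$ and every $x_0\in\cD$ we have $\|\xi(m\tau)\|<1/n$. By induction on $l$, the error remains below $1/n$ at later multiples of $\tau$, and
\[
\|\xi((m+l)\tau)\|\le e^{-a'l\tau}\|\xi(m\tau)\|\le e^{-a'l\tau}e^{Mm\tau}\|\xi(0)\| .
\]
Since $m$ does not depend on $x_0$, this is global convergence.
\end{proof}

\begin{proof}[Sufficiency in \textup{(b)}]
We first make the filter expand volume along false twins. We then capture all other solutions with rare, randomly placed blocks.

\emph{Step 1: expansion along twins.} Fix a smooth $\gamma\ge0$ with integral $1$ and support in $(0,T)$. The function $h(\omega)=\int_0^T\gamma(t)\tr\bigl(H(t)\T H(t)\bigr)dt$ has positive mean. So there are $k$ and a compact set $P\subset\Gamma\cap P_k(B_0)\cap\{h\ge1/k\}$ with $\mu(P)>0$. Let
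\[
E=\{(\omega,u(0)):\ u\text{ is a twin on $\R$ of some }(\omega,z_0)\in P,\ \|u(0)-z_0\|\ge1/k\}.
\]
This is a compact subset of $\cA$. It misses $\Gamma$ by weak identifiability, so $\mu(E)=0$.

Put $M_0=T\sup|\tr(\D f-B_0H)|$ and $\kappa=3k(M_0+2)/\mu(P)$. Define the block
\[
B_1=B_0-\kappa\gamma(t)\chi(t,\omega,x)H(\omega)\T ,
\]
where $0\le\chi\le1$ is a cutoff equal to $1$ near the compact set $\{(t,\varphi_t\zeta):0\le t\le T,\ \zeta\in E\}$. As the support of $\chi$ shrinks to this set, $\Psi_{B_1}(\zeta)\to\Psi_{B_0}(\zeta)$ for every $\zeta\notin E$. By dominated convergence we can fix $\chi$ so that $B_1$ satisfies \eqref{contract}. There is an open set $E'\supset E$ such that $\chi(t,\varphi_t\zeta)=1$ for $\zeta\in E'$ and $0\le t\le T$.

Along a twin $u$ the difference $y-Hu$ vanishes, so the divergence of the filter's vector field is $\tr(\D f-B_1H)$. By Liouville's formula, every twin on $[0,T]$ satisfies
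\begin{equation}\label{liouville}
\log\det\D F_{B_1}(\zeta,u(0))\ge-M_0+\kappa h(\omega)\mathbf 1_{E'}(\omega,u(0)).
\end{equation}
Moreover, there is $S$ such that every twin $u$ on $[-S,S]$ of any $\zeta\in P$ satisfies
\begin{equation}\label{either}
\|u(0)-z_0\|<1/k\quad\text{or}\quad(\omega,u(0))\in E' .
\end{equation}
Otherwise a limit as $S\to\infty$ would give a point of $E\setminus E'$.

\emph{Step 2: finitely many capturing blocks.} Let $B^{(n)}$ consist of $n$ copies of $B_1$, and put $\tau=nT$. There is $M_1$ with $|\log\det\D F^{(n)}|\le M_1n$ for all $n$. Let $Z_n$ be the compact set of $\zeta\in\cA$ such that $\varphi_{iT}\zeta\in P$ for at least $\mu(P)n/3$ integers $i$ with $S\le iT\le\tau/2$. By Birkhoff's theorem $\mu(Z_n)\to1$. Take $\eps_n$ from Lemma~\ref{l:safe} with $B=B_1$ and $n_0=0$, and fix $n$ so large that
\[
\tau\ge2S,\qquad e^{-b\tau/2}<1/n,\qquad (M_1+1)\bigl(\eps_n+1-\mu(Z_n)\bigr)\le1/4 .
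\]
Consider the compact set
\[
Y=\{(\zeta,x)\in Z_n\times\cD:\ \log\det\D F^{(n)}(\zeta,x)\le n\}.
\]
We claim that for each $(\zeta,x)\in Y$, some block $B$ on $[0,\tau]$ satisfies
\begin{equation}\label{caught}
\|F_B(\zeta,x)-z(\tau)\|<1/n .
\end{equation}
Let $u$ be the solution of the model with $u(0)=x$. If $u$ is not a twin on $[0,\tau]$, then $H(t_0)u(t_0)\ne y(t_0)$ for some $t_0\in(0,\tau)$. Lemma~\ref{l:pulse}, applied to the zero block on $[0,t_0]$, lets us bring the filter arbitrarily close to $z(t_0)$. Continuing with zero gain gives \eqref{caught}.

If $u$ is a twin, apply \eqref{either} at the times $iT$ counted in the definition of $Z_n$. If the second alternative held at all of them, \eqref{liouville} would give
\[
\log\det\D F^{(n)}(\zeta,x)\ge-M_0n+\frac{\kappa\mu(P)n}{3k}=2n,
\]
contrary to $(\zeta,x)\in Y$. So the first alternative holds at one of them. Then \eqref{pesin} for $B_0$ gives $\|u(\tau)-z(\tau)\|\le e^{-b\tau/2}<1/n$, and the zero block satisfies \eqref{caught}. This proves the claim.

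Condition \eqref{caught} is open in $(\zeta,x)$. So there are $\ell\ge1$ blocks, which we call \emph{exceptional}, such that at each point of $Y$ one of them satisfies \eqref{caught}. Choose $\Lambda\ge n$ so that every exceptional block has $\log\det\D F_B\ge-\Lambda$ and multiplies $\|\xi\|$ by at most $e^\Lambda\min\rho_n$.

\emph{Step 3: a random gain.} Fix $\alpha>0$ with $\Lambda\alpha\le\min\{n/8,(a'-a)\tau/2\}$. Choose the blocks on the intervals $[m\tau,(m+1)\tau]$ independently. Take $B^{(n)}$ with probability $1-\alpha$, and each exceptional block with probability $\alpha/\ell$. Let $\beta_m\in\{0,1\}$ indicate an exceptional choice. Call $m$ \emph{quiet} if
\[
\Lambda(\beta_m+\dots+\beta_{m+l-1})\le(a'-a)l\tau\qquad\text{for all }l\ge1.
\]
By the law of large numbers and Lemma~\ref{l:pliss}, the quiet integers almost surely have lower density at least $1/2$. By stationarity and Fatou's lemma, each $m$ is quiet with probability at least $1/2$.

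If $m$ is safe and quiet and $\|\xi(m\tau)\|<1/n$, then induction gives $\|\xi((m+l)\tau)\|\le e^{-al\tau}\|\xi(m\tau)\|$ for all $l$. The condition $\|\xi(m\tau)\|<1/n$ is open in $x_0$, so in this case $x_0\in\cB_a(\zeta)$.

Fix a generic $\zeta$ whose $\varphi_\tau$-orbit visits $Z_n$ with frequency $\mu(Z_n)$. Almost every $\zeta$ qualifies. Almost surely some $m$ is both safe and quiet, and so $z_0\in\cB_a(\zeta)$. Call $m$ \emph{favourable} if $\varphi_{m\tau}\zeta\in Z_n$ and $m+1$ is safe. This property does not depend on the random choices. The unfavourable integers have upper density at most $1/(4M_1+4)$.

Now fix $x_0\in\cD$ as well. Suppose that $m$ is favourable and $(\varphi_{m\tau}\zeta,x(m\tau))\in Y$. Given the first $m$ blocks, the probability that the next one satisfies \eqref{caught} and that $m+1$ is quiet is at least $\alpha/(2\ell)$. The conditional probability of $x_0\in\cB_a(\zeta)$ is then at least $\alpha/(2\ell)$ too. By L\'evy's zero--one law, almost surely either $x_0\in\cB_a(\zeta)$ or there are only finitely many such $m$.

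In the latter case, for all large $m$, the $m$th interval contributes at least
\[
n-(M_1+1)n\,\mathbf 1_{\{m\text{ unfavourable}\}}-2\Lambda\beta_m
\]
to the logarithm of the Jacobian of the filter. Almost surely the lower mean of this sequence is at least $n/2$. Hence, almost surely,
\begin{equation}\label{alternative}
x_0\in\cB_a(\zeta)\qquad\text{or}\qquad\det\frac{\partial x(m\tau)}{\partial x_0}\to\infty .
\end{equation}

\emph{Step 4: a deterministic gain.} All these events are jointly measurable in the block sequence, $\zeta$ and $x_0$, since the basin can be defined using a countable base of neighbourhoods and integer constants $C$. By Fubini's theorem there is one block sequence such that, for almost every $\zeta$, we have $z_0\in\cB_a(\zeta)$ and \eqref{alternative} holds for almost every $x_0$. The map $x_0\mapsto x(m\tau)$ sends $\cD$ injectively into $\cD$, so the integral of its Jacobian is at most the volume of $\cD$. By Fatou's lemma, the second alternative in \eqref{alternative} holds only on a null set.
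\end{proof}

\subsection{Noise and counterexamples}

\begin{proof}[Proof of Corollary~\ref{c:noise}]
Let $\tau$ be the period of the gain, and let $\eps'>0$. Let $G_m$ be the set of $\zeta$ such that the noise-free error is below $\eps'$ on $[m\tau,(m+1)\tau]$ for all $x_0\in\cD$. This set is open, and by the theorem $\mu(G_m)>1-\eps'$ for some $m$. The noisy filter also stays in $\cD$, because the gain vanishes near $\partial\cD$. By Gr\"onwall's inequality there is $r>0$ such that noise of $L^1$ norm at most $r$, on an interval of length $(m+1)\tau$, changes any filter solution on that interval by at most $\eps'$.

Therefore $\|\xi\|\le2\eps'$ on $[(j+m)\tau,(j+m+1)\tau]$, unless $\varphi_{j\tau}\zeta\notin G_m$ or the noise on $[j\tau,(j+m+1)\tau]$ has $L^1$ norm greater than $r$. These indices $j$ have upper density at most $\eps'+(m+1)\tau\delta/r$. So the upper mean of $\|\xi\|^2$ is at most
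\[
4(\eps')^2+\bigl(\eps'+(m+1)\tau\delta/r\bigr)(\diam\cD)^2 .
\]
Choose first $\eps'$ and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:one}]
The quartic part of $z\cdot f(z)$ is $-z_1^4-z_1z_2^3-2z_2^4$, which is negative definite. So Assumption~\ref{a:standing} holds for a large disc. Since $\D f(0)=\operatorname{diag}(-1,-2)$, the system is detectable. A twin of $0$ has $u_1\equiv0$, and hence $u_2\equiv0$ or $u_2\equiv1$. The latter is impossible because $f_2(0,1)=1$. So the system is identifiable.

Suppose that \eqref{decay} holds on $\cD$ for some gain. The filter is $\dot x=f(x)-L(t,x)x_1$. Along any solution,
\[
\dot x_1=c(t)x_1+x_2^2(1-x_2)
\]
with a continuous function $c$. Let $O=\inte\cD\cap\{x_1>0\}$, and let $E$ be the set of initial points in $O$ for which $x_1(t)$ vanishes at some time.

At the first such time $t_1$ we have $x_2(t_1)>1$. Indeed, otherwise $x_2\le1$ just before $t_1$; in the case $x_2(t_1)=1$ this follows from $\dot x_2(t_1)=1$. Then $x_1e^{-\int c}$ is positive and nondecreasing just before $t_1$, so it cannot vanish at $t_1$.

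It follows that $\dot x_1(t_1)<0$, so $E$ is open. By \eqref{decay} there is $t_*$ such that $\|x(t)\|<1$ for all $t\ge t_*$ and all $x_0\in\cD$. Hence $t_1\le t_*$, and $E=\{x_0\in O:\min_{[0,t_*]}x_1\le0\}$ is closed in $O$. The set $E$ contains the points of $O$ near $(0,3/2)$, and it contains no point with $C\|x_0\|<1$. This contradicts the connectedness of $O$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:regular}]
For $\sigma=1$ and any $c$, the function $\bigl(ce^{-t},\,c^2(1-e^{-2t}),\,c^2(1-e^{-3t})\bigr)$ solves the model and has zero output. It therefore solves the filter equation for every gain. It starts at $(c,0,0)$ and does not tend to $0$ when $c\ne0$.

For $\sigma=0$ the first coordinate needs no correction. Let $\tilde H$ consist of the last two entries of $H$, and put $\gamma(t)=\sin^2\pi t$. On $[j,j+1]$ use for $(x_2,x_3)$ the gain
\[
p_j\gamma(t)\bigl(I+p_jW_j(t)\bigr)^{-1}\tilde H(t)\T,\qquad W_j(t)=\int_j^t\gamma\,\tilde H\T\tilde H\,dt' .
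\]
The transition matrix from time $j$ is $(I+p_jW_j(t))^{-1}$, of norm at most $1$. The entries of $\tilde H$ are linearly independent on every interval, so $W_j(j+1)$ is invertible. For large $p_j$ the norm at $t=j+1$ is thus at most $e^{-1}$. This gives \eqref{decay} with $a=1$ and $C=e$.
\end{proof}

\end{document}
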